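\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Attractive Schr\"odinger systems on convex domains\\ with arbitrarily many positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that convexity of the domain puts no bound on the number of positive vector solutions of a cubic Schr\"odinger system with attractive forces and different frequencies. In dimension three, fix any such system with pairwise distinct frequencies whose one-component states are stable against the other components. We prove that for every $k$ it has at least $k$ positive vector solutions on some smooth strictly convex domain. No smallness of the couplings is needed, and the frequencies may be arbitrarily close. The result applies to an open set of interaction matrices with exactly one positive eigenvalue, although for equal frequencies these matrices force synchronization on every domain. For weak couplings we obtain arbitrarily many solutions on planar convex domains as well, whenever the frequencies are not all equal.
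\end{abstract}

\tableofcontents

\section{Introduction}

We consider the system
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^n a_{ij}u_iu_j^2\quad\text{in }\Omega,\qquad u_i\in H_0^1(\Omega),\quad i=1,\dots,n,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\in\{2,3\}$, $n\ge2$ and $\lambda_i>0$. All forces are attractive: the interaction matrix $A=(a_{ij})$ is symmetric and has positive entries. A solution is a \emph{positive vector solution} if each of its components is positive in $\Omega$. Solutions are critical points of
\[
I(\vec u)=\frac12\sum_{i=1}^nq_i(u_i)-\frac14\sum_{i,j=1}^na_{ij}\int u_i^2u_j^2,\qquad q_i(v)=\int|\nabla v|^2+\lambda_iv^2 .
\]

Since the work of Lin and Wei \cite{LW1,LW2} and of Ambrosetti and Colorado \cite{AC}, a basic problem has been to understand how the parameters and the domain determine the set of positive vector solutions. For two equations in $\R^N$, the positive solution is unique up to translation when the coupling is small (Ikoma \cite{I}, Wei and Yao \cite{WY}). For equal frequencies, Chen, Liu, Wei and Yang \cite{CLWY} recently extended uniqueness to the whole range of weak couplings. See \cite{WZZ} for existence, uniqueness and multiplicity results in $\R^N$ with different frequencies.

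The role of the domain was studied by Byeon, Heo and Wang \cite{BHW} for equal frequencies and arbitrary $n$. They proved that if $A$ has exactly one positive eigenvalue, then on every domain the components of a positive vector solution are proportional. The system then reduces to a single equation. For generic matrices that have a synchronized positive solution and at least two positive eigenvalues, they constructed nonsynchronized solutions on dumbbells.

Dumbbells also produce multiple solutions of a single equation, and Dancer \cite{D} conjectured that convexity restores uniqueness. For the planar Lane--Emden equation, Lin \cite{Lin} proved this among least energy solutions. The full planar statement has just been established by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. It is therefore natural to ask whether convexity also controls the positive solutions of attractive systems. We show that it does not. Once the frequencies differ, uniqueness can fail, and there is not even a bound on the number of solutions.

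\vskip .1in
\noindent{\bf A fixed system in dimension three.}
Let $U_j$ be the positive radial solution of $-\Delta U+\lambda_jU=U^3$ in $H^1(\R^N)$, and put
\[
\gamma_{ij}=\inf_{\phi\in H^1(\R^N)\setminus\{0\}}\frac{q_i(\phi)}{\int U_j^2\phi^2}.
\]
We use the condition
\begin{equation}\label{H}
a_{ij}<\gamma_{ij}\,a_{jj}\qquad\text{for all }i\ne j.\tag{H}
\end{equation}
It says that each one-component solution $a_{jj}^{-1/2}U_je_j$ in $\R^N$ is strictly stable in the directions of the other components. For $n=2$ it describes the whole lower existence range of \cite{AC}.

\vskip .1in
\noindent{\bf Theorem \ref{A}.} {\it Let $N=3$, let $\lambda_1,\dots,\lambda_n$ be pairwise distinct, and assume \eqref{H}. For every $k$ there is a smooth, bounded, strictly convex domain on which \eqref{sys} has at least $k$ positive vector solutions.}

\vskip .1in
Here the system is fixed and only the domain depends on $k$. Condition \eqref{H} holds whenever $a_{ij}\le(\lambda_i/\lambda_j)^{1/4}a_{jj}$ for $i\ne j$. As a consequence, the theorem reaches the class of matrices for which \cite{BHW} proves synchronization.

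\vskip .1in
\noindent{\bf Corollary \ref{C}.} {\it For any pairwise distinct frequencies, however close, the conclusion of Theorem \ref{A} holds for a nonempty open set of interaction matrices with exactly one positive eigenvalue.}

\vskip .1in
\noindent{\bf Weak attractive forces.}
Our second result includes the plane, and it needs only two different frequencies.

\vskip .1in
\noindent{\bf Theorem \ref{B}.} {\it Let $N\in\{2,3\}$ and suppose that $\lambda_1,\dots,\lambda_n$ are not all equal. Fix $a_{ii}>0$ and $b_{ij}=b_{ji}>0$, and let $a_{ij}=\beta b_{ij}$ for $i\ne j$. For every $k$ and every sufficiently small $\beta>0$ there is a smooth, bounded, strictly convex domain on which \eqref{sys} has at least $k$ positive vector solutions.}

\vskip .1in
Thus the small coupling uniqueness theorems of \cite{I,WY} have no analogue that is uniform over convex domains.

Our domains are long and nearly cylindrical, and each component is a single spike. A spike of frequency $\lambda_i$ feels a change in the slope of the wall at distance $s$ with strength $e^{-\alpha_is}$, where $\alpha_i$ increases with $\lambda_i$. Two spikes with $\lambda_1<\lambda_2$ attract each other with strength $e^{-\alpha_1s}$. So the narrow spike forgets a corner of the wall faster than it forgets the wide spike. We first hold the wide spike in place, using a part of the boundary that the narrow one hardly feels. We then give the wall $k$ corners with geometrically decreasing slopes. Just past each corner, the push of the wall and the pull of the wide spike have a stable balance.

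The tools are classical. We minimize locally on the Nehari set with $n$ constraints of Lin and Wei \cite{LW1}, and we expand the energy to first order as in the Poincar\'e--Melnikov method of Ambrosetti and Badiale \cite{AB}. Competition between attraction and pinning is familiar for systems with external potentials; see \cite{MPS,IT}. The new point is that a convex boundary alone creates this competition, and can repeat it any number of times. Different frequencies are essential to the construction. We do not settle whether positive solutions with equal frequencies are synchronized on every convex domain.

\vskip .1in
Throughout, $x=(t,y)\in\R\times\R^{N-1}$. A function or a set is called \emph{symmetric} if it is invariant under each reflection $y_l\mapsto-y_l$. We write $f^\tau(t,y)=f(t-\tau,y)$, and we denote the $H^1$ and $L^p$ norms by $\|\cdot\|$ and $|\cdot|_p$. Functions are extended by zero outside their domains. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

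\section{Least energy solutions on a wide cylinder}

For $R>0$ let
\[
R_l=lR,\qquad \omega=\prod_{l=1}^{N-1}(-R_l,R_l),\qquad \Sigma=\R\times\omega,
\]
and define
\[
S_i=\inf\{q_i(v)\ |\ v\in H_0^1(\Sigma),\ |v|_4=1\},\qquad d_i=S_i/a_{ii}.
\]
Let $S_i^\infty$ be the same infimum on $\R^N$. By \cite{L,K}, it is attained only by the translates of $\pm Z_i$, where $Z_i=U_i/\sqrt{S_i^\infty}$, and minimizing sequences are relatively compact up to translations. By \cite{W,K}, the kernel of $-\Delta+\lambda_i-3U_i^2$ in $H^1(\R^N)$ is spanned by the partial derivatives of $U_i$.

Concentration-compactness in $t$ and Steiner symmetrization give a positive minimizer $Q_i$ for $S_i$ that is even in every variable. It satisfies
\[
-\Delta Q_i+\lambda_iQ_i=S_iQ_i^3\quad\text{in }\Sigma .
\]
As $R\to\infty$ we have $S_i\to S_i^\infty$. Compactness and evenness then give $Q_i\to Z_i$ in $H^1(\R^N)$.

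\subsection{Coercivity}

For a constant $M_0$, put
\[
L_i(\phi)=q_i(\phi)-3S_i\int Q_i^2\phi^2+M_0\Big(\int Q_i^3\phi\Big)^2+M_0\Big(\int\tanh(t)\,Q_i^3\phi\Big)^2 .
\]

\begin{lemma}\label{coer}
There are $M_0,c>0$ such that, for large $R$,
\begin{equation}\label{c1}
L_i(\phi)\ge c\|\phi\|^2\qquad\text{for all symmetric }\phi\in H_0^1(\Sigma).
\end{equation}
If \eqref{H} holds, there is also $\nu>0$ such that, for large $R$ and $i\ne j$,
\begin{equation}\label{c2}
q_i(\phi)-(1+\nu)a_{ij}d_j\int Q_j^2\phi^2\ge c\|\phi\|^2\qquad\text{for all }\phi\in H_0^1(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_j\to Z_j$ in $L^4$, it suffices to prove both inequalities on $\R^N$, with $Z_j,S_j^\infty$ in place of $Q_j,S_j$. There \eqref{c2} follows directly from \eqref{H}.

Suppose that \eqref{c1} fails on $\R^N$. Then there are symmetric $\phi_m$ with $q_i(\phi_m)=1$ for which the form with $M_0=m$ is at most $1/m$. A weak limit $\phi$ satisfies
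\[
\int Z_i^3\phi=\int\tanh(t)Z_i^3\phi=0,\qquad q_i(\phi)\le1\le3\int U_i^2\phi^2 .
\]
In particular $\phi\ne0$. Since $Z_i$ is a minimizer, the form $q_i(\psi)-3\int U_i^2\psi^2$ is nonnegative on $\{\int Z_i^3\psi=0\}$. Thus $\phi$ minimizes it there, and $(-\Delta+\lambda_i-3U_i^2)\phi$ is a multiple of $Z_i^3$. Testing with $Z_i$ shows that this multiple is zero. By symmetry, $\phi$ is a nonzero multiple of $\partial_tZ_i$. This is impossible, because $\int\tanh(t)Z_i^3\partial_tZ_i<0$.
\end{proof}

\subsection{Decay and pressure on the walls}

Let
\[
\varphi(y)=\prod_l\cos\frac{\pi y_l}{2R_l},\qquad \kappa_i=\Big(\lambda_i+\sum_l\frac{\pi^2}{4R_l^2}\Big)^{1/2},\qquad \alpha_i=2\kappa_i .
\]
We define the wall pressures and the overlaps by
\[
k_{il}(t)=\int_{\partial\omega\cap\{|y_l|=R_l\}}|\partial_{y_l}Q_i(t,y)|^2\,dS(y),\qquad P_{il}=\int_\R k_{il},
\]
\[
K_{ij}(s)=\int_\Sigma Q_i^2(Q_j^s)^2 .
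\]
The functions $k_{il}$ and $K_{ij}$ are even.

Since the nonlinearity is odd, repeated odd reflection in the walls extends $Q_i$ to a smooth solution on $\R^N$. Interior estimates therefore apply up to $\partial\Sigma$. In particular $Q_i\to0$ uniformly as $|t|\to\infty$, and $Q_i/\varphi$ is bounded on bounded sets.

\begin{lemma}\label{decay}
For fixed $R$ we have $Q_i\asymp e^{-\kappa_i|t|}\varphi$ and $|\nabla Q_i|+|D^2Q_i|\le Ce^{-\kappa_i|t|}$. Consequently
\[
k_{il}(t)\asymp e^{-\alpha_i|t|},\qquad K_{ij}(s)\asymp e^{-\alpha_i|s|}\quad\text{if }\lambda_i<\lambda_j,
\]
and $0<K_{ij}(s)\le Ce^{-c|s|}$ for all $i,j$.
\end{lemma}

\begin{proof}
We drop the index $i$. Choose $t_0$ with $SQ^2\le\frac34\kappa^2$ for $|t|\ge t_0$. On this region the operator $-\Delta+\lambda-SQ^2$ is coercive and $e^{-\kappa|t|/2}\varphi$ is a supersolution. Hence $Q\le Ce^{-\kappa|t|/2}\varphi$. Since
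\[
(-\Delta+\lambda)^{-1}(g(t)\varphi)=\frac1{2\kappa}\,(e^{-\kappa|\cdot|}*g)\,\varphi
\]
and $SQ^3\le Ce^{-3\kappa|t|/2}\varphi$, we obtain the upper bound. The bounds on the derivatives follow from interior estimates.

The eigenfunction expansion shows that, for $s$ larger than some $s_0$, the Dirichlet heat kernel of $\omega$ is at least $c\,e^{-(\kappa^2-\lambda)s}\varphi(y)\varphi(y')$. The Green function of $-\Delta+\lambda$ on $\Sigma$ is therefore at least
\[
c\,\varphi(y)\varphi(y')\int_{s_0}^\infty s^{-1/2}e^{-\kappa^2s-|t-t'|^2/4s}\,ds\ge c'e^{-\kappa|t-t'|}\varphi(y)\varphi(y').
\]
This gives the lower bound for $Q$. The remaining assertions follow at once.
\end{proof}

In dimension three there are two pairs of walls. The next lemma says that spikes of different frequencies divide their pressure between these pairs in different proportions.

\begin{lemma}\label{ratio}
Let $N=3$ and $\rho_i=P_{i2}/P_{i1}$. If $\lambda_i<\lambda_j$, then $\rho_i>\rho_j$ for large $R$.
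\end{lemma}

\begin{proof}
It is enough to show that $\log P_{il}=-(2\sqrt{\lambda_i}+o(1))R_l$ as $R\to\infty$, for then $\log\rho_i=-(2\sqrt{\lambda_i}+o(1))R$.

By the convergence in $H^1$ and elliptic estimates, $Q_i\to Z_i$ locally uniformly, and $Q_i(x)\to0$ as $|x|\to\infty$ uniformly in large $R$. For $0<\zeta<\sqrt{\lambda_i}$, the function $e^{-\zeta|x|}$ is thus a supersolution of $-\Delta+\lambda_i-S_iQ_i^2$ outside a fixed ball. Hence $Q_i+|\nabla Q_i|\le C_\zeta e^{-\zeta|x|}$, and $P_{il}\le C_\zeta Re^{-2\zeta R_l}$.

For the lower bound, fix $b>0$ and let $z_1,z_2$ be the coordinates other than $y_l$. On the channel $\{0<y_l<R_l,\ |z_1|,|z_2|<b\}$, compare $Q_i$ with
\[
c_b\,\frac{\sinh\zeta_b(R_l-y_l)}{\sinh\zeta_bR_l}\cos\frac{\pi z_1}{2b}\cos\frac{\pi z_2}{2b},\qquad \zeta_b^2=\lambda_i+\frac{\pi^2}{2b^2}.
\]
This function is annihilated by $-\Delta+\lambda_i$. For a small $c_b>0$ independent of large $R$, it lies below $Q_i$ on the boundary of the channel, and hence inside. So $P_{il}\ge c_b'e^{-2\zeta_bR_l}$. Finally we let $\zeta\to\sqrt{\lambda_i}$ and $b\to\infty$.
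\end{proof}

From now on $R$ is fixed so large that Lemmas \ref{coer} and \ref{ratio} apply. We put
\[
p_i=\frac{d_i}2P_{i1},\qquad \Psi_i(s)=\frac{d_i}2\int_\R(s-t)_+k_{i1}(t)\,dt .
\]
By Lemma \ref{decay} and the evenness of $k_{i1}$,
\begin{equation}\label{Psi}
\Psi_i(s)\asymp\Psi_i'(s)\asymp e^{\alpha_is}\ \ (s\le0),\qquad \Psi_i'(s)\ge p_i/2\ \ (s\ge0),\qquad 0<\Psi_i'\le p_i .
\end{equation}

\section{Variational construction on nearly cylindrical domains}

Let $\e>0$ be small and $T=|\log\e|^2$. Let $w_1,\dots,w_{N-1}$ be concave, piecewise linear functions on $\R$ with finitely many corners, such that $w_l(0)=0$ and $|w_l'|\le\Lambda$. They may depend on $\e$, but $\Lambda$ does not. Then
\[
\Omega_\e=\{(t,y)\ |\ |t|<T,\ |y_l|<R_l+\e w_l(t),\ l=1,\dots,N-1\}
\]
is a symmetric convex polytope. For $\vec\tau\in\R^n$ we define the wall energy and the interaction energy by
\begin{align*}
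\cR(\vec\tau)&=\sum_{i=1}^n\cR_i(\tau_i),\qquad \cR_i(\tau)=-\frac{d_i}2\sum_l\int_\R w_l(t)k_{il}(t-\tau)\,dt,\\
\cW(\vec\tau)&=\frac12\sum_{i<j}a_{ij}d_id_jK_{ij}(\tau_i-\tau_j).
\end{align*}

For $v\in L^4\setminus\{0\}$, let $\m(v)$ be the unique real number with
\[
\int\tanh(t-\m(v))\,v^4=0 .
\]
This center is continuous in $L^4$ and is unchanged when $v$ is replaced by $|v|$ or by a nonzero multiple of $v$. We have $\m(Q_i^\tau)=\tau$. We write $\m(\vec v)=(\m(v_1),\dots,\m(v_n))$.

\subsection{The effect of the walls}

Let $\bar w_l$ equal $w_l$ on $[-T,T]$ and be constant on each side of this interval. Put $r_l=1+\e\bar w_l/R_l$ and
\[
(\cT\phi)(t,y)=\Big(\prod_lr_l(t)\Big)^{-1/4}\phi\Big(t,\frac{y_1}{r_1(t)},\dots,\frac{y_{N-1}}{r_{N-1}(t)}\Big).
\]
The map $\cT$ sends $H_0^1((-T,T)\times\omega)$ onto $H_0^1(\Omega_\e)$. It preserves symmetry, the $L^4$ norm, the center $\m$, and the integrals $\int\phi^2\psi^2$. Since $r_l\to1$ uniformly, $|\cT Q_i^\tau-Q_i^\tau|_4\to0$ as $\e\to0$, uniformly in $\tau$.

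\begin{lemma}\label{had}
There are quadratic forms $B_i$ on $H_0^1(\Sigma)$, of norm at most $CT$, such that
\[
q_i(\cT\phi)=q_i(\phi)+\e B_i(\phi)+O(\e^2T^2)\|\phi\|^2 .
\]
Moreover, $\frac{d_i}2B_i(Q_i^\tau)=\cR_i(\tau)+O(e^{-cT})$ for $|\tau|\le T/2$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
q_i(\cT\phi)=\int_\Sigma\Big(\prod_lr_l\Big)^{1/2}\Big[\Big(\phi_t-\sum_l\frac{r_l'}{r_l}\big(y_l\phi_{y_l}+\tfrac14\phi\big)\Big)^2+\sum_l\frac{\phi_{y_l}^2}{r_l^2}+\lambda_i\phi^2\Big].
\]
We expand in $\e$ with $\bar w_l$ held fixed. Since $|\bar w_l|\le\Lambda T$ and $|\bar w_l'|\le\Lambda$, this proves the first assertion.

Now let $\phi=Q_i^\tau$. The derivative of $\cT\phi$ at $\e=0$ is
\[
\dot\phi=-\sum_l\frac{\bar w_l}{R_l}\big(y_l\phi_{y_l}+\tfrac14\phi\big).
\]
It satisfies $\int\phi^3\dot\phi=0$, and on the walls $|y_l|=R_l$ it equals $-\bar w_l$ times the outer normal derivative of $\phi$. Differentiating the integral over the moving domain, and then using the equation for $\phi$, we get
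\begin{align*}
B_i(\phi)&=2\int_\Sigma(\nabla\phi\cdot\nabla\dot\phi+\lambda_i\phi\dot\phi)+\sum_l\int_\R\bar w_l(t)k_{il}(t-\tau)\,dt\\
&=-\sum_l\int_\R\bar w_l(t)k_{il}(t-\tau)\,dt .
\end{align*}
By Lemma \ref{decay}, replacing $\bar w_l$ by $w_l$ costs $O(e^{-cT})$.
\end{proof}

\subsection{Local minimization}

Let $\cB\subset[-T/2,T/2]^n$ be a closed box, which may depend on $\e$. We treat two regimes together. In both, the $\lambda_i$ and $a_{ii}$ are fixed.
\begin{itemize}
\item[(R1)] The matrix $A$ is fixed and satisfies \eqref{H}, and $\cW\le\Lambda\e$ on $\cB$. We set $C_0=3+\nu+2/\nu$, with $\nu$ as in Lemma \ref{coer}.
\item[(R2)] We have $a_{ij}\le\Lambda\e$ for $i\ne j$. We set $C_0=1$.
\end{itemize}

\begin{prop}\label{red}
Assume {\rm(R1)} or {\rm(R2)}. Suppose that there is $\eta>0$ such that, for all small $\e$, some interior point $\vec\tau^*$ of $\cB$ satisfies
\begin{equation}\label{gap}
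\min_{\partial\cB}\Big(\cR-\frac{C_0}\e\cW\Big)\ge\cR(\vec\tau^*)-\frac1\e\cW(\vec\tau^*)+\eta .
\end{equation}
Then for all small $\e$ there is a compact set $\mathcal K\subset\Omega_\e$ with the following property. On every symmetric domain $\Omega$ with $\mathcal K\subset\Omega\subset\Omega_\e$, system \eqref{sys} has a positive vector solution $\vec u$ with $\m(\vec u)\in\cB$.
\end{prop}

\begin{proof}
For $\vec v$ with nonzero components, let $\vec q=(q_i(v_i))_i$ and $G=(a_{ij}\int v_i^2v_j^2)_{ij}$, and define
\[
J(\vec v)=\max_{\vec s\in[0,\infty)^n}I(\sqrt{s_1}v_1,\dots,\sqrt{s_n}v_n)=\max_{\vec s\in[0,\infty)^n}\Big(\frac12\vec s\cdot\vec q-\frac14\vec s\cdot G\vec s\Big).
\]
The functional $J$ is continuous, and it is unchanged when a component is multiplied by a positive constant. On bounded domains it is weakly lower semicontinuous. If all $|v_i|_4=1$, then $J(\vec v)\ge q_i(v_i)^2/(4a_{ii})$ for each $i$. For such $\vec v$, the choice $\vec s=\vec d=(d_1,\dots,d_n)$ gives
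\begin{equation}\label{E}
J(\vec v)\ge E(\vec v):=J_0+\frac12\sum_id_i\big(q_i(v_i)-S_i\big)-\frac12\sum_{i<j}a_{ij}d_id_j\int v_i^2v_j^2,
\end{equation}
where $J_0=\frac14\sum_id_iS_i$.

Let $\delta_0>0$ be a small constant, to be chosen independently of $\e$. Let $\mathcal A(\Omega)$ be the set of symmetric $\vec v\in H_0^1(\Omega)^n$ such that
\begin{equation}\label{adm}
|v_i|_4=1,\qquad \m(\vec v)\in\cB,\qquad |v_i-Q_i^{\m(v_i)}|_4\le\delta_0\quad(1\le i\le n).
\end{equation}

\smallskip
\noindent\textit{Step 1: A lower bound.}
Let $\vec v\in\mathcal A(\Omega_\e)$ and $\vec\tau=\m(\vec v)$. We write $\hat Q_i=Q_i^{\tau_i}$ and $v_i=\cT(\hat Q_i+\phi_i)$. Then $|\phi_i|_4=|v_i-\hat Q_i|_4+o(1)\le2\delta_0$. We claim that
\begin{equation}\label{low}
J(\vec v)\ge J_0+\e\cR(\vec\tau)-C_0\cW(\vec\tau)+c\sum_i\|\phi_i\|^2-C\e^2T^2 .
\end{equation}

Expanding $|\hat Q_i+\phi_i|_4^4=1$ and $\m(\hat Q_i+\phi_i)=\tau_i$, we find
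\[
\int\hat Q_i^3\phi_i=-\frac32\int\hat Q_i^2\phi_i^2+O(|\phi_i|_4^3),\qquad \int\tanh(t-\tau_i)\hat Q_i^3\phi_i=O(|\phi_i|_4^2).
\]
Let $\hat L_i$ be the form $L_i$ translated by $\tau_i$. Since $q_i(\hat Q_i+\phi_i)=S_i+2S_i\int\hat Q_i^3\phi_i+q_i(\phi_i)$, it follows that
\[
q_i(\hat Q_i+\phi_i)-S_i\ge\hat L_i(\phi_i)-C\delta_0\|\phi_i\|^2 .
\]
Lemma \ref{had} then yields
\begin{equation}\label{qi}
\frac{d_i}2\big(q_i(v_i)-S_i\big)\ge\e\cR_i(\tau_i)+\frac{d_i}2\hat L_i(\phi_i)-C(\delta_0+\e T)\|\phi_i\|^2-C\e T\|\phi_i\|-C\e^2T^2 .
\end{equation}

In regime (R2) we use $\int v_i^2v_j^2\le K_{ij}(\tau_i-\tau_j)+C(\|\phi_i\|+\|\phi_j\|)$. Then \eqref{low} follows from \eqref{E}, \eqref{qi}, \eqref{c1} and Young's inequality, provided that $\delta_0$ is small.

In regime (R1) we split
\[
(\hat Q_i+\phi_i)(\hat Q_j+\phi_j)=(\hat Q_j\phi_i+\hat Q_i\phi_j)+(\hat Q_i\hat Q_j+\phi_i\phi_j).
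\]
We apply $(a+b)^2\le(1+\nu)a^2+(1+1/\nu)b^2$ and $2\hat Q_i\hat Q_j\phi_i\phi_j\le\hat Q_i^2\hat Q_j^2+\phi_i^2\phi_j^2$ to obtain
\[
\int v_i^2v_j^2\le(1+\nu)\int(\hat Q_j^2\phi_i^2+\hat Q_i^2\phi_j^2)+C_0\big(K_{ij}(\tau_i-\tau_j)+|\phi_i|_4^2|\phi_j|_4^2\big).
\]
The last product is at most $C\delta_0^2\|\phi_i\|^2$. So \eqref{low} follows as before once we know that
\begin{equation}\label{ims}
\hat L_i(\phi)-(1+\nu)\sum_{j\ne i}a_{ij}d_j\int\hat Q_j^2\phi^2\ge c\|\phi\|^2\qquad\text{for symmetric }\phi\in H_0^1(\Sigma).
\end{equation}
Because $\cW\le\Lambda\e$ and $K_{ij}>0$, the distance $D=\min_{i\ne j}|\tau_i-\tau_j|$ tends to infinity as $\e\to0$, uniformly on $\cB$. Choose smooth functions $\chi_j(t)$ with $\sum_j\chi_j^2=1$, $|\chi_j'|\le C/D$, and $\chi_j=1$ for $|t-\tau_j|\le D/3$. By Lemma \ref{decay}, the left side of \eqref{ims} equals
\[
\hat L_i(\chi_i\phi)+\sum_{j\ne i}\Big(q_i(\chi_j\phi)-(1+\nu)a_{ij}d_j\int\hat Q_j^2(\chi_j\phi)^2\Big)+o(1)\|\phi\|^2 .
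\]
Now \eqref{ims} follows from \eqref{c1} and \eqref{c2}. This proves \eqref{low}, and we fix $\delta_0$.

\smallskip
\noindent\textit{Step 2: An upper bound.}
Let $\chi$ be an even cutoff function, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $v_i^*$ be the $L^4$ normalization of $\cT\big(\chi((t-\tau_i^*)/T)\,Q_i^{\tau_i^*}\big)$. Then $\m(\vec v^*)=\vec\tau^*$ and $|v_i^*-Q_i^{\tau_i^*}|_4\to0$. The cutoff causes errors of size $O(e^{-cT})=o(\e^2)$. By Lemma \ref{had},
\[
E(\vec v^*)=J_0+\e\cR(\vec\tau^*)-\cW(\vec\tau^*)+O(\e^2T^2).
\]
At $\vec v^*$ we have $G=\operatorname{diag}(a_{ii})+O(\e)$ and $\vec q-G\vec d=O(\e T)$. The function of $\vec s$ that defines $J$ is therefore uniformly concave, and its gradient at $\vec d$ is $O(\e T)$. Hence
\begin{equation}\label{up}
J(\vec v^*)\le J_0+\e\cR(\vec\tau^*)-\cW(\vec\tau^*)+C\e^2T^2 .
\end{equation}
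For fixed $\e$, we approximate $\vec v^*$ in $H^1$ by symmetric normalized functions with compact support in $\Omega_\e$. Since $\vec\tau^*$ is interior to $\cB$, we may thus assume that $\vec v^*\in\mathcal A(\Omega_\e)$ has compact support $\mathcal K$ and still satisfies \eqref{up}.

\smallskip
\noindent\textit{Step 3: Conclusion.}
Let $\Omega$ be symmetric with $\mathcal K\subset\Omega\subset\Omega_\e$. The set $\mathcal A(\Omega)$ is weakly sequentially closed and contains $\vec v^*$. So $J$ has a minimizer $\vec v$ on it. Replacing $v_i$ by $|v_i|$ preserves $J$ and \eqref{adm}, so we may assume $v_i\ge0$.

We compare \eqref{low} with \eqref{up}. Since $\e^2T^2=o(\e)$, hypothesis \eqref{gap} excludes $\m(\vec v)\in\partial\cB$. Since $\e\cR$ and $\cW$ are $o(1)$ on $\cB$, we also get $\|\phi_i\|\to0$. So the inequalities in \eqref{adm} are strict. By scale invariance, $\vec v$ is a local minimizer of $J$ among all symmetric functions.

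Moreover, at $\vec v$ we have $G\to\operatorname{diag}(a_{ii})$ and $q_i(v_i)\to S_i$ as $\e\to0$. Hence, near $\vec v$, the maximum defining $J$ is attained only at $\vec s=G^{-1}\vec q$, which has positive entries and depends smoothly on $\vec v$. Put $u_i=\sqrt{s_i}v_i$. Then
\[
0=J'(\vec v)\vec\psi=I'(\vec u)(\sqrt{s_1}\psi_1,\dots,\sqrt{s_n}\psi_n)\qquad\text{for all symmetric }\vec\psi .
\]
As $I$ and $\vec u$ are invariant under the reflections, $I'(\vec u)=0$. Each $u_i$ is nonnegative and nonzero, so it is positive by the strong maximum principle.
\end{proof}

\begin{remark}\label{smooth}
The domain $\Omega$ can be taken smooth and strictly convex. Write $\Omega_\e=\bigcap_f\{\ell_f<0\}$, with one affine function $\ell_f$ of unit gradient for each face $f$. For large $M$, the symmetric domain $\{\sum_fe^{M\ell_f}<1\}$ lies in $\Omega_\e$ and contains any given compact subset of $\Omega_\e$. Its boundary is real analytic and has positive principal curvatures.
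\end{remark}

\section{Multiplicity of positive vector solutions}

We number the components so that $\lambda_1=\min_i\lambda_i<\lambda_2$, and we write $\alpha=\alpha_1$. Thus $\alpha<\alpha_2$. The second component will have $k$ possible positions, while each of the others stays in one interval.

\subsection{A staircase of slopes}

Let constants $0<c_1\le C_1$ be given. By \eqref{Psi} and $\alpha<\alpha_2$, we can choose successively $\theta\in(0,1]$, $s_1>0$, $\delta>0$ and $s_2>s_1$ such that
\begin{equation}\label{par}
\begin{gathered}
\theta C_1\le\Psi_2(0),\qquad \Psi_2(-s_1)\le\tfrac12\theta c_1e^{-\alpha s_1},\\
\delta=\tfrac18\theta c_1e^{-\alpha s_1},\qquad \theta C_1e^{-\alpha s_2}\le\delta .
\end{gathered}
\end{equation}
For $\ell>s_2$ put $t_j=j\ell$ and $\sigma_j=e^{-\alpha t_j}$, $j\ge0$. If $m<j$ and $s\ge0$, then \eqref{Psi} gives
\[
\sigma_m\Psi_2'(t_m-t_j-s)\le C\sigma_je^{-(\alpha_2-\alpha)(j-m)\ell}.
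\]
So for all large $\ell$ we have $\sigma_1(\theta C_1+\delta)\le\frac12$ and
\begin{equation}\label{stair}
\sum_{0\le m<j}\sigma_m\Psi_2'(t_m-t_j-s)+p_2\sum_{m>j}\sigma_m\le\frac{\delta\sigma_j}{2s_2}\qquad(j\ge1,\ s\ge0).
\end{equation}

Let $\vec\tau'=(\tau_i)_{i\ne2}$, and let $\cB'$ be a closed box in these variables. Split $\cW=\cW'(\vec\tau')+\cW_2(\vec\tau)$, where $\cW_2$ collects the terms that involve $\tau_2$. We define
\[
\Gamma(\vec\tau')=\sum_{i\ne2}\cR_i(\tau_i)-\frac1\e\cW'(\vec\tau'),\qquad \cB_j=\{\vec\tau\ |\ \vec\tau'\in\cB',\ t_j\le\tau_2\le t_j+s_2\}.
\]

\begin{lemma}\label{crit}
Assume {\rm(R1)} or {\rm(R2)} for each of $\cB_1,\dots,\cB_k$. Suppose that for small $\e$ the following hold, where $1\le j\le k$ and $\tau_2=t_j+s$ with $0\le s\le s_2$:
\begin{itemize}
\item[(a)] $\min_{\partial\cB'}\Gamma\ge\min_{\cB'}\Gamma+1$, and $(C_0-1)\cW'=o(\e)$ uniformly on $\cB'$;
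\item[(b)] $|\cR_2'(t_j+s)+\sigma_j\Psi_2'(-s)|\le\delta\sigma_j/s_2$;
\item[(c)] $\theta c_1\sigma_je^{-\alpha s}\le\cW_2/\e\le C_0^{-1}\theta C_1\sigma_je^{-\alpha s}$ on $\cB_j$.
\end{itemize}
Then for all small $\e$ there is a smooth, bounded, strictly convex domain on which \eqref{sys} has at least $k$ positive vector solutions.
\end{lemma}

\begin{proof}
Fix $j$. By (b), there is a number $b$ such that
\[
|\cR_2(t_j+s)-b-\sigma_j\Psi_2(-s)|\le\delta\sigma_j\qquad(0\le s\le s_2).
\]
Put $b^*=b+\min_{\cB'}\Gamma$. Let $\vec\tau^*$ consist of a minimizer of $\Gamma$ in $\cB'$, which is interior by (a), and of $\tau_2^*=t_j+s_1$. By (c) and \eqref{par},
\[
\cR(\vec\tau^*)-\cW(\vec\tau^*)/\e\le b^*+\sigma_j\big(\Psi_2(-s_1)-\theta c_1e^{-\alpha s_1}+\delta\big)\le b^*-3\delta\sigma_j .
\]
On the two faces $s=0$ and $s=s_2$ of $\cB_j$,
\[
\cR-C_0\cW/\e\ge b^*+\sigma_j\big(\Psi_2(-s)-\theta C_1e^{-\alpha s}-\delta\big)-o(1)\ge b^*-2\delta\sigma_j-o(1).
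\]
On the faces where $\vec\tau'\in\partial\cB'$,
\[
\cR-C_0\cW/\e\ge b^*+1-\sigma_j(\theta C_1+\delta)-o(1)\ge b^* .
\]
So \eqref{gap} holds for each $\cB_j$ with $\eta=\delta\sigma_k/2$. By Remark \ref{smooth}, one smooth strictly convex symmetric domain in $\Omega_\e$ contains all $k$ compact sets given by Proposition \ref{red}. The corresponding solutions are distinct, because the boxes $\cB_j$ are disjoint.
\end{proof}

\subsection{A fixed system in dimension three}

\begin{thm}\label{A}
Let $N=3$ and $n\ge2$. Assume that $\lambda_1,\dots,\lambda_n>0$ are pairwise distinct, that $a_{ij}=a_{ji}>0$, and that \eqref{H} holds. Then for every $k\ge1$ there is a smooth, bounded, strictly convex domain on which \eqref{sys} has at least $k$ positive vector solutions.
\end{thm}

\begin{proof}
We may assume $\lambda_1<\dots<\lambda_n$. By Lemma \ref{ratio}, $\rho_1>\dots>\rho_n>0$. Put $\rho_{n+1}=0$ and $\varsigma=\frac12\min_i(\rho_i-\rho_{i+1})$.

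\smallskip
\noindent\textit{Step 1: The domain.}
The constants $\theta$ and $\ell$ will be fixed in Step 3, with $\sum_{m\ge1}\sigma_m\le\varsigma$. Define
\[
T_1=\alpha^{-1}\log(\theta\e),\qquad T_i=(i-2)|\log\e|^{3/2}\quad(3\le i\le n),\qquad T_{n+1}=+\infty .
\]
We take $w_2(t)=-t$, $w_1(0)=0$, and
\[
w_1'(t)=\begin{cases}
\rho_1+\varsigma,& t<T_1,\\[2pt]
\rho_2+\sum_{m=1}^k\sigma_m\mathbf 1_{\{t<t_m\}},& T_1<t<T_3,\\[2pt]
\rho_i-\varsigma,& T_i<t<T_{i+1},\ 3\le i\le n .
\end{cases}
\]
For small $\e$ this function is nonincreasing, so $w_1$ is concave. Also $0<w_1'\le\rho_1+\varsigma$. Differentiating $\cR_i$, we get
\begin{equation}\label{force}
\cR_i'(\tau)=\frac{d_i}2\int_\R\big(\rho_i-w_1'(t)\big)k_{i1}(t-\tau)\,dt .
\end{equation}

\smallskip
\noindent\textit{Step 2: The components $i\ne2$.}
For $i\ne2$ we have $w_1'\ge\rho_i+\varsigma$ to the left of $T_i$, and $w_1'\le\rho_i-\varsigma$ to the right of $T_i$. By \eqref{force} and Lemma \ref{decay},
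\[
\pm\cR_i'(T_i\pm s)\ge p_i\varsigma-Ce^{-\alpha s}\qquad(s\ge0),
\]
with $C$ independent of $\theta,\ell,\e$. So there is $h>0$, also independent of $\theta,\ell,\e$, such that $\cR_i(T_i\pm h)\ge\cR_i(T_i)+2$. Let $\cB'=\prod_{i\ne2}[T_i-h,T_i+h]$.

\smallskip
\noindent\textit{Step 3: The second component.}
By Lemma \ref{decay}, there are constants $0<c_1\le C_1$, independent of $\theta,\ell,\e$, such that
\[
c_1e^{-\alpha(\tau_2-T_1)}\le\frac12a_{12}d_1d_2K_{12}(\tau_1-\tau_2)\le\frac{C_1}{2C_0}e^{-\alpha(\tau_2-T_1)}
\]
whenever $|\tau_1-T_1|\le h$ and $\tau_2\ge T_1$. With these constants we fix $\theta,s_1,\delta,s_2$ by \eqref{par}, and then a large $\ell$. It remains to let $\e\to0$.

The boxes $\cB_j$ lie in $[-T/2,T/2]^n$. On them, any pair of centers other than $(\tau_1,\tau_2)$ is at distance at least $\frac12|\log\e|^{3/2}$, and so it contributes $o(\e)$ to $\cW$. Together with Step 2, this gives (a) of Lemma \ref{crit}. Since
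\[
e^{-\alpha(t_j+s-T_1)}=\theta\e\,\sigma_je^{-\alpha s},
\]
we also obtain (c) and (R1). Finally, $T_1\to-\infty$ and $T_3\to+\infty$, so \eqref{force} gives
\[
\cR_2'(\tau)=-\sum_{m=1}^k\sigma_m\Psi_2'(t_m-\tau)+o(1)
\]
uniformly for bounded $\tau$. Hence (b) follows from \eqref{stair}, and Lemma \ref{crit} completes the proof.
\end{proof}

\begin{cor}\label{C}
Let $N=3$, and let $\lambda_1,\dots,\lambda_n>0$ be pairwise distinct. The conclusion of Theorem \ref{A} holds whenever $0<a_{ij}\le(\lambda_i/\lambda_j)^{1/4}a_{jj}$ for all $i\ne j$. It also holds for a nonempty open set of symmetric matrices with positive entries and exactly one positive eigenvalue.
\end{cor}

\begin{proof}
By scaling, $S_i^\infty/S_j^\infty=(\lambda_i/\lambda_j)^{1/4}$. Since $|U_j|_4^2=S_j^\infty$,
\[
\int U_j^2\phi^2\le S_j^\infty|\phi|_4^2\le\frac{S_j^\infty}{S_i^\infty}\,q_i(\phi).
\]
Equality in both places would make $|\phi|$ proportional to $U_j$ and to a translate of $U_i$, which is impossible for $i\ne j$. The infimum $\gamma_{ij}$ is attained because $U_j$ decays at infinity. Therefore $\gamma_{ij}>(\lambda_i/\lambda_j)^{1/4}$, and the first assertion follows.

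In particular, the rank one matrix $A_0=((\lambda_i\lambda_j)^{1/4})_{ij}$ satisfies \eqref{H}. For small $\xi>0$, the matrix $A_0-\xi\,\mathrm{Id}$ has positive entries, satisfies \eqref{H}, and has one positive and $n-1$ negative eigenvalues. All these conditions are open.
\end{proof}

\subsection{Weak attractive forces}

In the plane there is only one pair of walls. We replace the second pair by a distant end of the domain, which is felt only by the components of lowest frequency.

\begin{thm}\label{B}
Let $N\in\{2,3\}$ and $n\ge2$, and suppose that $\lambda_1,\dots,\lambda_n>0$ are not all equal. Fix $a_{ii}>0$ and $b_{ij}=b_{ji}>0$, and let $a_{ij}=\beta b_{ij}$ for $i\ne j$. For every $k\ge1$ there is $\beta_k>0$ such that, for each $\beta\in(0,\beta_k)$, system \eqref{sys} has at least $k$ positive vector solutions on some smooth, bounded, strictly convex domain.
\end{thm}

\begin{proof}
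Let $\mathcal L=\{i\ |\ \lambda_i=\lambda_1\}$ and $\mathcal P=\{1,\dots,n\}\setminus(\mathcal L\cup\{2\})$. We shall take $\e=\beta/\theta$ with a fixed $\theta\in(0,1]$. Then (R2) holds and $C_0=1$. Since $K_{ij}\le1$,
\[
0\le\cW/\e\le M:=\frac12\sum_{i<j}b_{ij}d_id_j .
\]

\smallskip
\noindent\textit{Step 1: The domain.}
We shall choose $\ell$ with $\sum_{m\ge0}\sigma_m\le2$, and then a large $L>t_k$. If $N=3$, let $w_2=0$. Define $w_1$ by $w_1(0)=0$ and
\[
w_1'(t)=\sum_{m=0}^k\sigma_m\mathbf 1_{\{t<t_m\}}+\sigma_{k+1}\mathbf 1_{\{t<L\}}-e^{\alpha L}\mathbf 1_{\{t>L\}} .
\]
This function $w_1$ is concave and independent of $\e$, and
\begin{equation}\label{force2}
\cR_i'(\tau)=-\sum_{m=0}^k\sigma_m\Psi_i'(t_m-\tau)-\sigma_{k+1}\Psi_i'(L-\tau)+e^{\alpha L}\Psi_i'(\tau-L).
\end{equation}
By \eqref{Psi}, for $\tau\le L$ the last term is comparable to $e^{\alpha L-\alpha_i(L-\tau)}$.

\smallskip
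\noindent\textit{Step 2: The components of lowest frequency.}
Let $i\in\mathcal L$, so that $\alpha_i=\alpha$. By \eqref{force2},
\[
\cR_i'(\tau)\le-\frac{p_i}2+Ce^{\alpha\tau}\ \ (\tau\le0),\qquad \cR_i'(\tau)\ge-2p_i+ce^{\alpha\tau}\ \ (0\le\tau\le L),
\]
with constants independent of $\ell$ and $L$. So there is $h>0$, independent of $\ell$ and $L$, such that for $L\ge h$
\begin{equation}\label{hold}
\cR_i(\pm h)\ge\cR_i(0)+M+1 .
\end{equation}
By Lemma \ref{decay}, there are constants $0<c_1\le C_1$ such that
\begin{equation}\label{pull}
c_1e^{-\alpha\tau_2}\le\frac12\sum_{i\in\mathcal L}b_{i2}d_id_2K_{i2}(\tau_i-\tau_2)\le\frac{C_1}2e^{-\alpha\tau_2}
\end{equation}
whenever $\tau_2\ge0$ and $|\tau_i|\le h$ for all $i\in\mathcal L$. With these constants we fix $\theta,s_1,\delta,s_2$ by \eqref{par}, and then a large $\ell$.

\smallskip
\noindent\textit{Step 3: The remaining components.}
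Choose $\vartheta\in(0,1)$ such that $(1-\vartheta)\alpha_i>\alpha$ for all $i\notin\mathcal L$. For these $i$, the last term of \eqref{force2} tends to $0$ as $L\to\infty$, uniformly for $\tau\le\vartheta L$. For $i\in\mathcal P$ and large $L$ it follows that
\[
\cR_i(\vartheta L/2)-\cR_i(\vartheta L)\ge\tfrac18\sigma_{k+1}p_i\vartheta L,\qquad \cR_i(L)-\cR_i(\vartheta L)\ge ce^{\alpha L}-2p_iL .
\]
Both differences exceed $M+1$ when $L$ is large. Let
\[
\cB'=\prod_{i\in\mathcal L}[-h,h]\times\prod_{i\in\mathcal P}[\vartheta L/2,L].
\]
At a point of $\partial\cB'$, some coordinate is at an end of its interval. Move it to $0$ if its index is in $\mathcal L$, and to $\vartheta L$ otherwise. By \eqref{hold} and the two inequalities above, this lowers $\sum_{i\ne2}\cR_i$ by at least $M+1$. It changes $\cW'/\e$ by at most $M$. This proves (a) of Lemma \ref{crit}.

For large $L$, condition (b) follows from \eqref{force2} and \eqref{stair}. On each $\cB_j$, the contribution of the indices in $\mathcal P$ to $\cW_2/\beta$ tends to $0$ as $L\to\infty$. Since $\cW_2/\e=\theta\cW_2/\beta$, condition (c) follows from \eqref{pull}. We now fix $L$. Lemma \ref{crit} then applies for all small $\beta=\theta\e$.
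\end{proof}

\begin{remark}
In both theorems, the $k$ solutions are local minimizers of $I$ on the Nehari set with $n$ constraints, within the class of symmetric functions. None of them is synchronized, since proportional functions have the same center $\m$, whereas $\m(u_1)<\m(u_2)$ once $\ell>h$. The domains have one axis of symmetry when $N=2$ and two planes of symmetry when $N=3$. Our argument does not decide whether a fixed planar system can have arbitrarily many positive solutions on convex domains, because the coupling in Theorem \ref{B} depends on $k$.
\end{remark}

\end{document}
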